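\documentclass[letterpaper,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{{\rm H}}
\newcommand{\EE}{{\rm E}}
\newcommand{\NS}{{\rm NS}}
\newcommand{\OO}{{\rm O}}
\newcommand{\disc}{\operatorname{disc}}

\begin{document}
\title{On Chains of Geometric Two-Isogenies of K3 Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Clingher and Doran related generic $\HH\oplus\EE_7\oplus\EE_7$-polarized K3 surfaces to generic six-line double planes by a geometric two-isogeny. We remove the genericity assumption, and then the restriction to these two families. In every Picard rank, we determine which Hodge similitudes of transcendental lattices are induced by chains of geometric two-isogenies. In Picard rank at least fifteen, every similitude over $\Z[1/2]$ between surfaces with a Van Geemen-Sarti involution is so induced, up to a power of two. The bound fifteen is sharp.
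\end{abstract}

\section{Two-Isogenies and Dyadic Similitudes}
\label{sec:def}

All K3 surfaces in this paper are complex and algebraic. We write $\rho$ for the Picard rank of such a surface $X$, $T_X$ for its transcendental lattice, and $r=22-\rho$ for the rank of $T_X$. The hyperbolic plane is denoted by $\HH$, root lattices are negative definite, and $q(x)=(x,x)/2$.

Suppose that $X$ has an elliptic fibration with a zero section $S_1$ and a section $S_2$ of order two. Translation by $S_2$ is a symplectic involution $\Phi$, called a {\it Van Geemen-Sarti involution} \cite{CD,vGS}. The minimal resolution $Y$ of $X/\Phi$ is a K3 surface. The quotient map $p\colon X\dashrightarrow Y$, possibly followed by an isomorphism, is a {\it geometric two-isogeny}. There is a dual geometric two-isogeny $\hat p\colon Y\dashrightarrow X$ for which $\hat p\circ p$ is fiber-wise multiplication by two. The map $p_*\colon T_X\to T_Y$ doubles the intersection form, and $\hat p_*p_*=2$.

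\begin{dfn}
A {\em dyadic similitude} from $X$ to $Y$ is an isomorphism of Hodge structures
$\psi\colon T_X\otimes\Z[1/2]\to T_Y\otimes\Z[1/2]$
that multiplies the intersection form by a power of two. It is {\em geometric} if $2^k\psi=f_*$ for some $k\in\Z$, where $f$ is an isomorphism or a composition of geometric two-isogenies.
\end{dfn}

\noindent Every dominant rational map whose degree is a power of two induces a dyadic similitude. Our aim is to decide which dyadic similitudes are geometric. We begin with the condition for a single step.

Let $u$ be the quadratic space $(\F_2^2,xy)$. For a possibly degenerate quadratic space $E$ over $\F_2$, let $h(E)$ be the largest $k$ such that $E$ contains $u^k$, and put $w(E)=\dim E-h(E)$.

\begin{dfn}
Let $V$ be a non-degenerate quadratic space over $\Q_2$. A {\em couple} in $V$ is a pair $A=(L,M)$ of $\Z_2$-lattices of full rank with
$$2M\subset L\subset M,\qquad q(L)\subset\Z_2,\qquad 2q(M)\subset\Z_2,\qquad (L,M)\subset\Z_2 .$$
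Its {\em residual spaces} are the quadratic spaces $E_0=(L/2M,q)$ and $E_1=(M/L,2q)$ over $\F_2$. It is {\em admissible} if $w(E_0)\le3$ and $w(E_1)\le3$.
\end{dfn}

\noindent We also need the following condition on an even lattice $T$:
\begin{equation}
\label{odd}
T\otimes\Z_\ell\ \text{ embeds primitively in }\ \HH^6\otimes\Z_\ell\ \text{ for every odd prime }\ell .
\end{equation}
It is preserved by dyadic similitudes. It is automatic in rank at most six, since an even lattice of rank $n$ embeds primitively in $\HH^n$. The following criterion, proved in Section \ref{sec:couples}, adapts Nikulin's description of double covers \cite[\S2]{N2} (see also \cite[Prop.~2.1]{Ma}).

\begin{prop}
\label{crit}
\begin{itemize}
\item[(a)] If $p\colon X\dashrightarrow Y$ is a geometric two-isogeny, then $T_X$ satisfies $(\ref{odd})$ and
$A_p=\big(T_X\otimes\Z_2,\ p_*^{-1}(T_Y\otimes\Z_2)\big)$
is an admissible couple in $T_X\otimes\Q_2$.
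\item[(b)] Let $T$ be an even lattice of signature $(2,r-2)$ satisfying $(\ref{odd})$, endowed with a period that is orthogonal to no non-zero vector of $T$. Let $A=(T\otimes\Z_2,M)$ be an admissible couple. Then $T$ is the transcendental lattice of a K3 surface, and any such surface carries a geometric two-isogeny $p$ with $A_p=A$.
\end{itemize}
\end{prop}

\section{Outline of the Paper}

Clingher and Doran \cite[Thm.~2.2]{CD} matched two families of K3 surfaces by a geometric two-isogeny, assuming genericity on both sides. We first remove that assumption. Let $\mathcal Z$ be the set of unordered configurations of six distinct lines in $\mathbb P^2$, no four concurrent, modulo projective equivalence and association (Gale duality). A configuration determines a K3 surface $Z$, the resolved double plane branched along it. Let $\mathcal X$ be the set of pairs $(X,i)$, with $i\colon\HH\oplus\EE_7\oplus\EE_7\hookrightarrow\NS(X)$ primitive. Two pairs are identified when a Hodge isometry of the second integral cohomology matches the images of the embeddings.

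\begin{theorem}
\label{sixlines}
There is a bijection $\mathcal Z\leftrightarrow\mathcal X$, given by equality of periods, under which the surfaces $Z$ and $X$ are always related by a pair of dual geometric two-isogenies.
\end{theorem}

\noindent This says that one particular dyadic similitude, on one four-dimensional family, is geometric. Our main results treat all dyadic similitudes of all K3 surfaces.

\begin{theorem}
\label{high}
\begin{itemize}
\item[(a)] Let $X$ and $Y$ have Picard rank at least $15$, and assume that each carries a Van Geemen-Sarti involution. Then every dyadic similitude from $X$ to $Y$ is geometric.
\item[(b)] A K3 surface $X$ with $\rho\ge16$ fails to carry a Van Geemen-Sarti involution exactly when $\rho=16$ and $\disc T_X\equiv3 \pmod 8$.
\item[(c)] Statement (a) is false in Picard rank $14$.
\end{itemize}
\end{theorem}

\begin{cor}
\label{maps}
Let $X$ and $Y$ have Picard rank at least $16$, neither being an exception in Theorem \ref{high}(b). There is a dominant rational map $X\dashrightarrow Y$ of degree a power of two if and only if there is a dyadic similitude from $X$ to $Y$. In that case there is also such a map $Y\dashrightarrow X$.
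\end{cor}

To cover the remaining ranks, fix $X$ and form a graph $\mathcal G(X)$. Its vertices are the pairs $(Y,\psi)$, where $\psi$ is a dyadic similitude from $X$ to $Y$, up to isomorphisms of $Y$ and multiplication of $\psi$ by powers of two. We join $(Y,\psi)$ to $(Y',p_*\psi)$ whenever $p\colon Y\dashrightarrow Y'$ is a geometric two-isogeny. Thus $\psi$ is geometric precisely when $(Y,\psi)$ lies in the connected component of $(X,{\rm id})$. Replacing $p$ by its dual if necessary, we can write any edge so that $\psi$ is an isometry. The couple of the edge is then $\psi^{-1}(A_p)$.

Let $\nu$ be the Witt index of $T_X\otimes\Q_2$. Let $h(Y)$ be the largest $k$ such that $\HH^k\otimes\Z_2$ is an orthogonal summand of $T_Y\otimes\Z_2$. Define the {\it level} $\lambda$ of an edge with ends $Y,Y'$ by
$$v_2(\disc T_Y\cdot\disc T_{Y'})=r+2\lambda .$$
Admissibility gives $16-\rho\le h(Y)+h(Y')\le\nu$. We call the edge
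\begin{itemize}
\item {\bf rigid} if $h(Y)+h(Y')=16-\rho$ and one of $h(Y),h(Y')$ equals $3$;
\item {\bf bounded} if it is not rigid and $\nu=16-\rho$;
\item {\bf split} if $\rho=12$, $\nu=5$, $h(Y)=h(Y')=2$ and $\lambda>1$;
\item {\bf free} in all other cases.
\end{itemize}
We shall see that the couple of a bounded edge lies in a unique maximal couple, its {\it hull}.

\begin{theorem}
\label{all}
For any K3 surface $X$, the connected components of $\mathcal G(X)$, other than isolated vertices, are as follows.
\begin{itemize}
\item[(a)] The free edges, if there are any, form a single component.
\item[(b)] The split edges of a given level form a single component.
\item[(c)] The bounded edges with a given level and a given hull form a single component, which is finite.
\item[(d)] The component of a rigid edge with $h(Y')=3$ consists of the finitely many edges at its other end $Y$, and these are all rigid.
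\end{itemize}
\end{theorem}

The extension of their correspondence to non-generic configurations was announced without proof by Clingher and Doran \cite{CD}. Clingher, Malmendier and Shaska \cite{CMS} later gave Weierstrass models for both families in terms of modular forms, and examined degenerate configurations. Theorem \ref{sixlines} is close to their work. Here it follows from Proposition \ref{crit} and the period map of \cite{MSY,Mat}, with no case distinctions.

Theorems \ref{high} and \ref{all} bear on a question of Shafarevich \cite[Question 1.1]{N2}: does a Hodge similitude between rational transcendental lattices imply the existence of a dominant rational map? The answer is positive for $\rho=20$ by Inose \cite{In}, for $\rho=19$ by Nikulin and Shafarevich \cite{N2}, and for targets dominated by a Kummer surface by Ma \cite{Ma}. The closest precedent is Nikulin's theorem \cite[Thm.~1.3]{N2}. It realizes dyadic similitudes by towers of double covers when the transcendental lattices embed locally in $\HH^3$. These results all require $\rho\ge17$. Corollary \ref{maps} needs no such embedding and reaches Picard rank sixteen. Moreover, each step of our towers has a dual, which an arbitrary double cover need not have \cite[\S2]{Ma}. In lower ranks, Camere and Garbagnati \cite{CG} constructed infinite towers of double covers in particular families, and Garbagnati \cite{Ga} studied a single geometric two-isogeny for $\rho=11,12$. We make no claim about similitudes involving odd primes.

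Section \ref{sec:couples} translates $\mathcal G(X)$ into a graph of $2$-adic lattices. Section \ref{sec:graph} finds the components of that graph and proves Theorem \ref{all}. Section \ref{sec:high} deduces Theorems \ref{high} and \ref{sixlines}. Couples are a special case of the norms of Bruhat and Tits \cite{BT}, and the use of transvections goes back to Eichler \cite{Ei}.

\section{Admissible Couples}
\label{sec:couples}

\subsection{Graded Lattices}

\begin{lem}
\label{width}
Let $E=u^k\oplus E'$, where $E'$ contains no copy of $u$. Then $E$ embeds in $u^n$ if and only if $n\ge\dim E-k$. Consequently $k=h(E)$, and $w(E)$ is the least $n$ such that $E$ embeds in $u^n$.
\end{lem}

\begin{proof}
Choose a bilinear form $\beta$ on $E'$ with $\beta(x,x)=q(x)$. The map
\begin{equation}
\label{graphemb}
x\mapsto (x,\beta(x,\cdot))
\end{equation}
embeds $E'$ in the hyperbolic space $E'\times E'^*\simeq u^{\dim E'}$.

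Conversely, if $E\subset u^n$, then $E'\subset u^{n-k}$ by Witt's theorem. As $E'$ contains no $u$, the zeros of $q$ in $E'$ lie in the radical of its bilinear form, and hence form a totally singular subspace. Extend this to a maximal totally singular subspace of $u^{n-k}$ and take a totally singular complement. The complement has dimension $n-k$ and meets $E'$ trivially. Thus $\dim E'\le n-k$.
\end{proof}

\noindent In particular, $w$ does not increase on passing to a subspace, $w(u\oplus E)=w(E)+1$, and $w(E\oplus E')\le w(E)+\dim E'$.

Let $R=\Z_2[\pi]$ with $\pi^2=2$, and extend $q$ to $V\otimes R=V+\pi V$. Vectors of $V$ are called even, those of $\pi V$ odd, and both kinds homogeneous. A pair $2M\subset L\subset M$ is the same thing as a graded $R$-lattice $A=L+\pi M$. It is a couple exactly when $q(A)\subset R$, and then $A/\pi A=E_0\oplus E_1$. We write
$$d_\epsilon=\dim E_\epsilon,\qquad h_\epsilon=h(E_\epsilon),\qquad w_\epsilon=d_\epsilon-h_\epsilon\qquad(\epsilon=0,1).$$
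The {\it type} $(d_0,d_1)$ counts the even and the odd vectors of a homogeneous basis. Types are compared entry by entry. Replacing $(q,L,M)$ by $(2q,M,\frac12L)$ interchanges the two parities.

If $D$ is the Gram determinant of a homogeneous basis, then
\begin{equation}
\label{discs}
\disc L=2^{d_1}D,\qquad \disc M(2)=2^{d_0}D .
\end{equation}
We call $\lambda=v_2(D)$ the level of the couple. Passing to a graded sublattice of colength $m$ raises the level by $m$.

The proof of the elementary divisor theorem can be carried out with homogeneous vectors. Hence any two graded lattices have the form
\begin{equation}
\label{basis}
\sum_a R\,\pi^{t_a}x_a,\qquad \sum_a R\,\pi^{t'_a}x_a
\end{equation}
for one basis $(x_a)$ of $V$ and integers $t_a,t'_a$. In particular, a non-zero graded lattice of type $(d_0,d_1)$ has a graded sublattice of the same rank, of type $(n_0,n_1)$ and of colength $m$, if and only if
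\begin{equation}
\label{colength}
m-|d_0-n_0|\in2\Z_{\ge0}.
\end{equation}
Graded sublattices of couples are couples, so $V$ contains couples of every type $(d_0,d_1)$ with $d_0+d_1=\dim V$.

A {\it plane} is a module $Re+Rf$ with $e,f$ homogeneous and isotropic and $(e,f)=1$. The vectors $e,f$ have the same parity, which is the parity of the plane. A plane splits off orthogonally from any couple containing it. By Hensel's lemma, each copy of $u$ in $E_\epsilon$ lifts to a plane of parity $\epsilon$. Every couple therefore has an orthogonal decomposition
\begin{equation}
\label{decomp}
A=P\oplus B,
\end{equation}
where $P$ is a sum of $h_0$ even and $h_1$ odd planes and $B$ contains no plane. It is admissible if and only if $B$ has type at most $(3-h_0,3-h_1)$. Since $L/2L$ is the orthogonal sum of $E_0$ and a space with zero form, $h_0$ is the number of copies of $\HH\otimes\Z_2$ that split off $L$. Likewise $h_1$ is the number that split off $M(2)$.

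Now set
$$\Theta=\HH\oplus\HH(2)\oplus{\rm D}_4\oplus{\rm D}_4,\qquad \Theta_\ell=\Theta\otimes\Z_\ell .$$
Then $\Theta_\ell\simeq\HH^6\otimes\Z_\ell$ for odd $\ell$, and $\Theta_2\simeq(\HH^3\oplus\HH(2)^3)\otimes\Z_2$. So the couple $(\Theta_2,\Theta_2^\vee)$ is a sum of three even and three odd planes.

\begin{lem}
\label{localemb}
A couple $(L,M)$ in $V$ is admissible if and only if there is an isometric embedding $V\subset\Theta\otimes\Q_2$ with $L=V\cap\Theta_2$ and $M=V\cap\Theta_2^\vee$.
\end{lem}

\begin{proof}
Such an embedding maps $E_0$ and $E_1$ injectively to $u^3$, and Lemma \ref{width} applies. Conversely, take the decomposition (\ref{decomp}). Let $\beta$ be the bilinear form on $B$ which is upper triangular in a homogeneous basis and satisfies $\beta(x,x)=q(x)$. Formula (\ref{graphemb}) embeds $B$ primitively, preserving parities, in a sum of planes, one for each basis vector and of the same parity. Together with $P$, this uses at most three planes of each parity.
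\end{proof}

\subsection{The Couple of a Two-Isogeny}

Besides the Torelli theorem and the surjectivity of the period map, we use three known facts.
\begin{itemize}
\item[(F1)] \cite[\S5]{Mo}, \cite[\S1]{vGS}. A symplectic involution acts on $\Lambda=\HH^3\oplus\EE_8^2$, in a suitable marking, as the exchange $g$ of the two copies of $\EE_8$. The eigenlattices are $\Lambda_+=\HH^3\oplus\EE_8(2)$ and $\Lambda_-=\EE_8(2)$. The push-forward $p_*$ factors through the surjective projection $\Lambda\to\Lambda_+^\vee$. It identifies $\Lambda_+^\vee(2)$ with the orthogonal complement of the eight exceptional curves on the resolved quotient $Y$. In particular $p_*^{-1}(T_Y)=(T_X\otimes\Q)\cap\Lambda_+^\vee$ in $T_X\otimes\Q$.
\item[(F2)] \cite[Thm.~3.6.2]{N1}. An even indefinite $2$-elementary lattice whose discriminant form takes integer values is determined by its signature and discriminant. For instance, $\Lambda_+\simeq\Theta\oplus\HH(2)$.
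\item[(F3)] If $Y$ has an elliptic fibration with a section, every Hodge isometry $T_Y\to T_{Y'}$ is induced by an isomorphism $Y\to Y'$. Indeed, $\HH$ splits off $\NS(Y)$, so the isometry extends to the second cohomology by \cite[Thm.~1.14.2]{N1}. The Torelli theorem gives the claim up to sign, and fiber-wise inversion corrects the sign.
\end{itemize}

\begin{proof}[Proof of Proposition \ref{crit}]
(a) The fiber class $F$ and the class $S_1+S_2$ span a copy of $\HH(2)$ in $\Lambda_+$. The vector $\frac12(S_1+S_2)$ lies in $\Lambda_+^\vee$, being the projection of $S_1$. So does $\frac12F$, by (F1), because $p_*F$ is twice the fiber class of $Y$. Therefore this copy of $\HH(2)$ splits off $\Lambda_+$. By (F2), its complement is isometric to $\Theta$. The complement contains $T_X$ primitively, and $p_*^{-1}(T_Y)=(T_X\otimes\Q)\cap\Theta^\vee$. Condition (\ref{odd}) follows, and Lemma \ref{localemb} gives admissibility.

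(b) Admissibility gives $r\le12$. By (\ref{odd}) and Lemma \ref{localemb}, $T$ embeds in $\Theta$ over every completion of $\Q$. By the Hasse-Minkowski theorem we may assume $T\otimes\Q\subset\Theta\otimes\Q$. By Witt's theorem there are isometries $\gamma_\ell$ of $\Theta\otimes\Q_\ell$ such that $\gamma_\ell\Theta_\ell$ cuts out $T\otimes\Z_\ell$ on $T\otimes\Q_\ell$ for every prime $\ell$, and $\gamma_2\Theta_2^\vee$ cuts out $M$. We can take $\gamma_\ell=1$ for almost all $\ell$. The lattice with localizations $\gamma_\ell\Theta_\ell$ is isometric to $\Theta$ by (F2). We obtain primitive embeddings
$$T\subset\Theta\subset\Theta\oplus\HH(2)=\Lambda_+\subset\Lambda,\qquad M=(T\otimes\Q_2)\cap\Theta_2^\vee .$$
Let $X$ be a marked K3 surface with the given period. Then $T_X=T$, and $g$ is a Hodge isometry.

Let $F,F'$ be an isotropic basis of $\HH(2)$ lying in the closure of the positive cone. Since $\Lambda_-$ has no roots, the positive cone contains a $g$-invariant class $\kappa\in\NS(X)$ orthogonal to no root of $\NS(X)$. Put $c=(\kappa,F)>0$. Let $\delta\in\NS(X)$ be a root with $a=(\delta,F)\ge1$, and put $b=(\delta,\kappa)$. By the Hodge index theorem, the projection of $\delta$ to the span of $F$ and $\kappa$ has square
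$$(2abc-a^2\kappa^2)/c^2\ \ge\ -2 .$$
Hence $b>-c$, and $(\delta,\kappa+cF)>0$. So $\kappa+cF$ lies in a Weyl chamber whose closure contains $F$. We change the marking by an element of the Weyl group, which does not affect $T$, so that $\kappa+cF$ is ample and $F$ is nef. Now $g$ is induced by a symplectic involution $\Phi$, which preserves the elliptic pencil $|F|$.

A vector of $\Lambda$ projecting to $\frac12F'\in\Lambda_+^\vee$ is orthogonal to $T$ and has degree one on $F$. Therefore the pencil has a section. If $\Phi$ acted non-trivially on the base, a general fiber would map isomorphically onto a smooth genus-one curve of class $p_*F$ on the resolved quotient. Such a curve on a K3 surface has primitive class, whereas $p_*F$ is divisible by two by (F1). So $\Phi$ acts on the generic fiber. It preserves the holomorphic differential, and hence is the translation by a point of order two. By (F1), $A_p=A$. By (F3), the conclusion holds for every K3 surface with transcendental lattice $T$.
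\end{proof}

Let $\Gamma(V)$ be the bipartite graph whose edges are the admissible couples in $V$. The edge $(L,M)$ joins the even vertex $L$ to the odd vertex $M$.

\begin{lem}
\label{dict}
If $T_X$ does not satisfy $(\ref{odd})$, then $\mathcal G(X)$ has no edges. Otherwise $\mathcal G(X)$, with its isolated vertices removed, is isomorphic to $\Gamma(T_X\otimes\Q_2)$.
\end{lem}

\begin{proof}
Given a vertex $(Y,\psi)$, scale $\psi$ so that it multiplies the form by $1$ or by $2$. Send the vertex to $\psi^{-1}(T_Y\otimes\Z_2)$, regarded as even or odd accordingly. This lattice determines $\psi^{-1}(T_Y)$ inside $T_X\otimes\Z[1/2]$. So the assignment is injective on non-isolated vertices, by (F3). By Proposition \ref{crit}, there are edges only if (\ref{odd}) holds, and their couples are then exactly the admissible ones.
\end{proof}

\noindent Under this isomorphism $h(Y),h(Y')$ become $h_0,h_1$. The two notions of level agree by (\ref{discs}).

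\section{The Graph of Admissible Couples}
\label{sec:graph}

Throughout this section $V$ is a non-degenerate quadratic space of dimension $r$ over $\Q_2$. For edges of $\Gamma(V)$, we write $A\sim A'$ if they lie in the same component.

\subsection{Elementary Moves}

Two edges have a common vertex if one is obtained from the other by either of the following operations on a homogeneous basis:
\begin{itemize}
\item[(M1)] multiply one vector by $\pi$;
\item[(M2)] multiply one vector by $\pi$, and divide a vector of the opposite parity by $\pi$.
\end{itemize}
Indeed, multiplying an even vector or dividing an odd one leaves $M$ unchanged, and the other two operations leave $L$ unchanged.

\begin{lem}
\label{moves}
Let $P\subset V\otimes R$ be a sum of $i\le2$ even and $j\le2$ odd planes. Let $W\subset V$ be its orthogonal complement, and put $(n_0,n_1)=(3-i,3-j)$. Let $B,B'$ be couples in $W$ of type at most $(n_0,n_1)$. Then $P\oplus B\sim P\oplus B'$ in each of the following cases:
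\begin{itemize}
\item[(a)] $\dim W<n_0+n_1$;
\item[(b)] $\dim W=n_0+n_1$, and $B,B'$ have the same level and lie in a common couple.
\end{itemize}
\end{lem}

\begin{proof}
Describe $B$ and $B'$ by vectors $t,t'$ as in (\ref{basis}). Any integer vector which is at least $\min(t,t')$ describes a sublattice of $B+B'$. In case (b) this is a couple. In case (a) we use only vectors that are at least $t$ or at least $t'$, and these also describe couples. It remains to see that we can keep at most $n_\epsilon$ entries of parity $\epsilon$ at each step.

(a) Call the parity $\epsilon$ full if it has $n_\epsilon$ entries. At most one parity is full. By (M1) we may add $1$ to an entry whenever its new parity is not already full.

We first arrange that $t\equiv t'\pmod2$. If some entry must change from even to odd and another from odd to even, one of the two changes is allowed. If all required changes go in one direction, the target parity is not full. In both cases we can reduce the number of discrepancies.

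Next, we may add $2$ to any entry $t_a$. If the opposite parity is not full, add $1$ twice. Otherwise choose an entry $t_b$ of the opposite parity, add $1$ to $t_b$, add $1$ twice to $t_a$, and subtract $1$ from $t_b$. Applying this to both $t$ and $t'$, we make them equal.

(b) Here $\sum t_a=\sum t'_a$, and both vectors have exactly $n_\epsilon$ entries of parity $\epsilon$. We use induction on $\sum|t_a-t'_a|$. If there are indices with $t_a>t'_a$, $t_b<t'_b$ and $t_a\not\equiv t_b\pmod2$, one move (M2) reduces this sum.

Otherwise, all entries of $t$ that differ from those of $t'$ have the same parity. Counting the entries of the other parity shows that $t\equiv t'\pmod2$. Choose $t_a\ge t'_a+2$ and $t_b\le t'_b-2$, and an entry $t_c$ of the other parity, which exists as $n_0,n_1\ge1$. Three moves (M2) replace $(t_a,t_b,t_c)$ successively by
$$(t_a-1,\,t_b,\,t_c+1),\qquad(t_a-2,\,t_b+1,\,t_c+1),\qquad(t_a-2,\,t_b+2,\,t_c).$$
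These vectors are all at least $\min(t,t')$, and the sum has decreased.
\end{proof}

Let $e,f$ be isotropic with $(e,f)=1$, and let $x,y$ be orthogonal to both. The Eichler transvection $\tau(e,y)$ is the isometry
\begin{equation}
\label{eichler}
\alpha e+\beta f+x\ \longmapsto\ \big(\alpha-(x,y)-\beta q(y)\big)e+\beta f+(x+\beta y).
\end{equation}
One has $\tau(e,y+y')=\tau(e,y)\tau(e,y')$. The isometry $\tau(f,y)$ is defined symmetrically. If $e,f,y$ are homogeneous of the same parity, then $\tau(e,y)$ belongs to $\OO(V)$ and preserves each couple containing $e$, $f$ and $y$.

\begin{lem}
\label{group}
Suppose that a component of $\Gamma(V)$ is stable under $\OO(U)$ for some hyperbolic plane $U\subset V$. Then it is stable under $\OO(V)$.
\end{lem}

\begin{proof}
Let $G$ be the stabilizer of the component, and let $e,f$ be a hyperbolic basis of $U$. As $G$ contains the stabilizer of an edge, it contains $\tau(e,y)$ and $\tau(f,y)$ for all sufficiently small $y\in U^\perp$. Conjugating by powers of $(e,f)\mapsto(2e,f/2)$, we find that it contains them for all $y\in U^\perp$.

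These transvections move any vector $\alpha e+\beta f+x$ into $U$. If $\beta\ne0$, use $\tau(e,-x/\beta)$, and proceed similarly if $\alpha\neq0$. If $\alpha=\beta=0$ and $x\ne0$, first apply $\tau(e,y)$ with $(x,y)\ne0$. Thus every reflection is conjugate under $G$ to an element of $\OO(U)$. Reflections generate $\OO(V)$, so $G=\OO(V)$.
\end{proof}

\begin{lem}
\label{flip}
Let $A=(Re+Rf)\oplus C$ be an edge, where $Re+Rf$ is a plane of parity $\epsilon$, and assume $w_{1-\epsilon}\le2$. Then $A\sim(R\pi e+R\pi^{-1}f)\oplus C$, and the component of $A$ is stable under $\OO(V)$.
\end{lem}

\begin{proof}
Pass through $(R\pi e+Rf)\oplus C$, using (M1) twice. Both new couples are admissible by Lemma \ref{width}. In the last one the plane has parity $1-\epsilon$, and $w_\epsilon$ has dropped by one. So the operation can be repeated, which gives $A\sim(R\,2e+R\,f/2)\oplus C$. The exchange of $e$ and $f$, and the maps $(e,f)\mapsto(\alpha e,\alpha^{-1}f)$ with $\alpha\in\Z_2^*$, preserve $A$. Now Lemma \ref{group} applies.
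\end{proof}

\noindent We refer to this change in the parity of a plane as a {\it flip}.

\subsection{Free and Split Edges}

Call an edge {\it tight} if $w_0=w_1=3$, that is, if $h_0+h_1=r-6$. Call it {\it slack} otherwise. Slack edges are free. Two tight edges with a common vertex share one of $h_0,h_1$, and hence both. They then have the same type, and the same level by (\ref{discs}).

\begin{prop}
\label{slack}
All slack edges lie in one component.
\end{prop}

\begin{proof}
By (\ref{decomp}), a slack edge can be written as $P\oplus B$, where $P$ consists of $i$ even and $j$ odd planes, $B$ has type at most $(3-i,3-j)$, and $k=i+j\ge r-5$. We work with arbitrary decompositions having these properties. The space $W=P^\perp$ has dimension $r-2k\le5-k$. In particular $r\le10$.

If $r=10$, then $W=0$ and $(i,j)$ is $(3,2)$ or $(2,3)$. A flip exchanges these two cases, and edges with the same $(i,j)$ are isometric. Lemma \ref{flip} finishes the proof.

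Let $r\le9$, so that $k\le4$. If $i=3$, then $w_1\le j+\dim W\le2$, and we flip an even plane. The case $j=3$ is symmetric. We may therefore assume $i,j\le2$. By Lemma \ref{moves}(a), we can now replace $B$ by any couple in $W$ of type at most $(3-i,3-j)$.

Suppose that $W$ contains a hyperbolic pair $e,f$. Choose $B=(R\pi e+Rf)\oplus C$ with $C$ of type at most $(2-i,2-j)$. By (M1) we pass to $P\oplus(Re+Rf)\oplus C$, which has $k+1$ planes. Repeating these steps, we reach $k=\nu$, the Witt index of $V$, with $i,j\le2$.

If $i\ge1$ and $j\le1$, choose $B$ of type at most $(3-i,2-j)$ and flip an even plane. In this way we reach $j=\min(\nu,2)$ and $i=\nu-j$. By Witt's theorem and Lemma \ref{moves}(a), any two slack edges therefore satisfy $A'\sim\gamma A$ for some $\gamma\in\OO(V)$, with $\gamma=1$ if $\nu=0$. If $\nu>0$, then $P$ contains an odd plane. Choosing $B$ of type at most $(2-i,3-j)$, we can apply Lemma \ref{flip}, and so $\gamma A\sim A$.
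\end{proof}

For a tight edge that is not rigid, we fix a decomposition $A=P\oplus B$ as in (\ref{decomp}) and put $W=P^\perp$. Then $B$ has type $(n_0,n_1)=(3-h_0,3-h_1)$, with $n_0,n_1\ge1$. The edge is bounded exactly when $W$ is anisotropic. It is split exactly when $W$ is a hyperbolic plane and $\lambda>1$.

\begin{prop}
\label{isotropic}
Every free edge is connected to a slack edge. The split edges of a given level form one component.
\end{prop}

\begin{proof}
Let $A$ be tight and not rigid, with $W$ isotropic. Levels of couples are non-negative, so $B$ lies in a maximal couple $\widehat B$ of $W$. Take a homogeneous isotropic vector $e\in\widehat B\setminus\pi\widehat B$. If $(e,\widehat B)\subset\pi R$, then $\widehat B+R\pi^{-1}e$ would be a larger couple. So $e$ belongs to a plane in $\widehat B$, and
$$\widehat B=(Re+Rf)\oplus\widehat C .$$
By symmetry we may assume that this plane is even. Let $(c_0,c_1)$ be the type of $\widehat C$, and let $m$ be the colength of $B$ in $\widehat B$. By (\ref{colength}), $m-|c_0+2-n_0|\in2\Z_{\ge0}$.

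Suppose first that $\dim W\ge3$, so that $\widehat C\ne0$. If $n_0\ge2$, then (\ref{colength}) gives $C\subset\widehat C$ of type $(n_0-2,n_1)$ and colength $m$. By Lemma \ref{moves}(b), $A$ is connected to $P\oplus(Re+Rf)\oplus C$. If $n_0=1$, then (\ref{colength}) gives $C\subset\widehat C$ of type $(0,n_1-1)$ and colength $m-1$. By Lemma \ref{moves}(b) and (M1),
$$A\ \sim\ P\oplus(R\pi e+Rf)\oplus C\ \sim\ P\oplus(Re+Rf)\oplus C .$$
In both cases the last edge has one more plane than $A$, so it is slack.

Suppose now that $\dim W=2$. Then $r=10$, $h_0=h_1=2$, and $m=\lambda$ is odd. For $a\in\Z$, put
$$A_a=P\oplus(R\pi^ae+R\pi^{\lambda-a}f).$$
We have $A\sim A_0$ by Lemma \ref{moves}(b), and $A_a\sim A_{a+1}$ by (M2). The group $\OO(W)$ permutes the $A_a$. By Lemma \ref{group}, the component of $A$ is stable under $\OO(V)$. The isometry class of $A_0$ depends only on $\lambda$, so this component contains all edges of level $\lambda$ with $h_0=h_1=2$.

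If $\lambda=1$, then $A_0$ is adjacent to the slack edge $P\oplus(Re+Rf)$. If $\lambda>1$, both discriminants in (\ref{discs}) have valuation $5+\lambda\ge8$. For a slack edge with $r=10$ these valuations are $4$ and $6$. Thus every edge adjacent to a split edge is tight, and hence split of the same level.
\end{proof}

\subsection{Bounded and Rigid Edges}

\begin{prop}
\label{bounded}
A bounded edge lies in a unique maximal couple. Two bounded edges are connected if and only if they have the same hull and the same level. The component of a bounded edge is finite and consists of bounded edges.
\end{prop}

\begin{proof}
Let $A=P\oplus B$ be bounded. Since $W$ is anisotropic, Hensel's lemma gives
$2v_2((x,y))\ge v_2(q(x))+v_2(q(y))$ for $x,y\in W$.
It follows (compare \cite[91:1]{OM}) that
$$\widehat B=\big(\{x\in W: q(x)\in\Z_2\},\ \{x\in W: 2q(x)\in\Z_2\}\big)$$
is a couple containing every couple of $W$. As $P$ splits off any couple containing $A$, all such couples lie in $\widehat A=P\oplus\widehat B$. This is the hull. It has the same $h_0,h_1$ as $A$.

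The Witt index of $V$ is $r-6$, so all edges are tight. Hence $h_0$, $h_1$ and the level are constant on each component. Two edges $(L,M)$ and $(L,M')$ lie in the couple $(L,M+M')$, so they have the same hull. By symmetry, the same holds at odd vertices. The component of $A$ therefore consists of sublattices of $\widehat A$ of one fixed colength, and is finite.

For the converse, let $G\subset\OO(V)$ be the stabilizer of the component of $A$. It preserves $\widehat A$. Let $Re+Rf$ be one of the planes of $P$, and let $y\in\widehat A$ be homogeneous of the same parity and orthogonal to $e,f$. We claim that $\tau(e,y)$ and $\tau(f,y)$ lie in $G$.

This is clear for $y\in P$. So we may assume that $y\in\widehat B$, and then $y$ is a multiple of a homogeneous vector $y_0\in\widehat B\setminus\pi\widehat B$. Apply (\ref{colength}) to a graded module complement of $Ry_0$ in $\widehat B$. As $n_0,n_1\ge1$, we obtain $B_1\subset\widehat B$ which contains $y_0$ and has the same type and level as $B$. Both transvections preserve $P\oplus B_1$, and $P\oplus B_1\sim A$ by Lemma \ref{moves}(b). The claim follows.

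Now let $A'=P'\oplus B'$ have the same hull and level as $A$. Take a plane $Re'+Rf'$ of $P'$ with the same parity as $Re+Rf$. Write $e'=\alpha e+\beta f+x$ with $x$ orthogonal to $e,f$, and let $y$ be the corresponding component of $f'$. If neither $\alpha$ nor $\beta$ is a unit, then $(x,y)$ is a unit, because $(e',f')=1$. Applying $\tau(e,y)$ then makes $\alpha$ a unit, by (\ref{eichler}). Exchanging $e$ and $f$ if necessary, we may thus assume that $\alpha$ is a unit. Then $\tau(f,-x/\alpha)$ sends the isotropic vector $e'$ to $\alpha e$, and an isometry of the plane gives $e'=e$. At this point $f'=f+z-q(z)e$ for some $z\in\widehat A$ orthogonal to $e,f$, and $\tau(e,-z)$ sends $f'$ to $f$.

All these isometries belong to $G$. Continuing in the orthogonal complement of $e,f$, we find $\gamma\in G$ with $\gamma P'=P$. Then $\gamma A'\sim A$ by Lemma \ref{moves}(b), and hence $A'\sim A$.
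\end{proof}

\begin{prop}
\label{rigid}
Let $(L,M)$ be a tight edge with $h_1=3$. Its component consists of the edges at $L$, and all of them are tight with $h_1=3$.
\end{prop}

\begin{proof}
Every edge has $d_1\le3+h_1\le3+d_1/2$. So $d_1\le6$, with equality only if $E_1\simeq u^3$. For the given edge, $d_1=6$ and $d_0=3+h_0$. Any edge $(L,M')$ has the same $h_0$, so $\dim L/2M'\le d_0$ and $\dim M'/L\ge6$. It is therefore tight, with $M'/L\simeq u^3$.

It follows that $L/2M'$ is the radical of the bilinear form of $2q$ on $M'/2M'$. For any edge $(L',M')$, the space $L'/2M'$ lies in this radical and has codimension at most $6$ in $M'/2M'$. Hence $L'=L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{all}]
By Lemma \ref{dict}, we may work in $\Gamma(T_X\otimes\Q_2)$. Note that $r-6=16-\rho$. Statements (b), (c) and (d) follow from Propositions \ref{isotropic}, \ref{bounded} and \ref{rigid}, together with the symmetry between the parities. They show that no free edge is connected to an edge of another kind. All free edges are connected to each other by Propositions \ref{slack} and \ref{isotropic}. This proves (a).
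\end{proof}

\section{K3 Surfaces of High Picard Rank}
\label{sec:high}

\subsection{Picard Rank at Least Fifteen}

\begin{proof}[Proof of Theorem \ref{high}]
(a) Here $r\le7$. Rigid edges require $r\ge9$, and split edges require $r=10$. Every quadratic space of dimension at least five over $\Q_2$ is isotropic, so $\nu\ge(r-4)/2>r-6$, and there are no bounded edges. Thus all edges are free. The vertices $(X,{\rm id})$ and $(Y,\psi)$ are not isolated, and Theorem \ref{all}(a) applies.

(b) Here $r\le6$, so (\ref{odd}) holds. Put $L=T_X\otimes\Z_2$. Let $S\subset L/2L$ be the space of zeros of $q$ in the radical of the bilinear form. Couples $(L,M)$ correspond to subspaces $2M/2L$ of $S$, and $d_1$ is the dimension of the subspace.

If $\dim S\ge3$, choose a subspace of dimension three. Then $d_0,d_1\le3$, and the couple is admissible. Otherwise choose $S$ itself. Then $d_1\le2$, and $E_0=u^k\oplus E'$ with $E'$ anisotropic, hence of dimension at most two. So $w_0=k+\dim E'\le3$, unless $k=\dim E'=2$.

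This last case occurs exactly when $L$ is unimodular of rank six and not isometric to $\HH^3\otimes\Z_2$. Equivalently, $L\simeq(\HH^2\oplus{\rm A}_2)\otimes\Z_2$, that is, $r=6$ and $\disc T_X\equiv3\pmod8$. Then $S=0$, and the only couple $(L,L)$ has $w_0=4$. We conclude by Proposition \ref{crit}.

(c) Take $T=\HH^2\oplus{\rm A}_1^4$ with a very general period. It embeds primitively in $\HH^6$. For $L=T\otimes\Z_2$, the space $S$ has dimension three. The couple defined by $S$ has type $(5,3)$ and $h_0=2$, so it is admissible. Thus $T=T_X$ for a K3 surface $X$ of Picard rank $14$ with a Van Geemen-Sarti involution.

The sum of four squares is anisotropic over $\Q_2$, so $\nu=2$. All edges are therefore bounded, and the component of $L$ is finite. On the other hand, the orbit of $L$ under $\OO(T\otimes\Q_2)$ is infinite and consists of non-isolated vertices. By Lemma \ref{dict}, there are infinitely many vertices $(Y,\psi)$ for which $Y$ has a Van Geemen-Sarti involution and $\psi$ is not geometric.
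\end{proof}

\noindent Corollary \ref{maps} follows by applying (a) and (b) to $\psi$ and to $\psi^{-1}$.

\subsection{Double Planes Branched over Six Lines}

Let $I=\HH^2\oplus\langle-1\rangle^2$, and let $I_0\simeq\HH^2\oplus{\rm A}_1^2$ be its sublattice of vectors of even square. The quotient $I/I_0$ is generated by the only non-zero element of integral square in $I_0^\vee/I_0$. Hence $\OO(I_0)=\OO(I)$. Put
$$\Omega=\{[\omega]\in\mathbb P(I\otimes\mathbb C):(\omega,\omega)=0,\ (\omega,\bar\omega)>0\}.$$

We use the following result of Matsumoto, Sasaki and Yoshida \cite{MSY} and Matsumoto \cite{Mat}, reviewed in \cite[\S2]{HLTY}. The surface of a very general six-line configuration has transcendental lattice $I(2)$. For any configuration in $\mathcal Z$, specialization gives a primitive copy of $I(2)$ in ${\rm H}^2(Z,\Z)$ containing $T_Z$. The resulting period map
$$\mathcal Z\ \longrightarrow\ \Omega/\OO(I)$$
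is bijective. The configurations in $\mathcal Z$ are the stable ones in the sense of geometric invariant theory. The strictly semistable ones correspond to the Baily-Borel boundary.

\begin{proof}[Proof of Theorem \ref{sixlines}]
The primitive embedding of $\HH\oplus\EE_7\oplus\EE_7$ in $\Lambda$ is unique up to isometry \cite[Thm.~1.14.4]{N1}, and its orthogonal complement is $I_0$. The only non-trivial automorphism of the discriminant form is induced by exchanging the two copies of $\EE_7$. So every isometry of $I_0$ extends to $\Lambda$. By the surjectivity of the period map, periods identify $\mathcal X$ with $\Omega/\OO(I_0)=\Omega/\OO(I)$. This gives the bijection with $\mathcal Z$.

Let $X$ and $Z$ correspond to a point $[\omega]\in\Omega$. Let $V_\omega\subset I\otimes\Q$ be the smallest rational subspace whose complexification contains $\omega$. Then
$$T_X=I_0\cap V_\omega,\qquad T_Z=(I\cap V_\omega)(2).$$
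The pair $(I_0\otimes\Z_2,I\otimes\Z_2)$ is a couple of type $(5,1)$ with $h_0=2$, so it is admissible. Intersecting with $V_\omega\otimes\Q_2$ replaces its residual spaces by subspaces, and therefore preserves admissibility. Condition (\ref{odd}) holds since $r\le6$. Proposition \ref{crit} now gives a geometric two-isogeny $X\dashrightarrow Y$ with $T_Y$ Hodge isometric to $T_Z$. By (F3), $Y\simeq Z$.
\end{proof}

\begin{rem}
For $\rho=16$, the only other couple with first lattice $I_0\otimes\Z_2$ has $M=L$ and $w_0=4$. So every Van Geemen-Sarti involution of $X$ has quotient $Z$, and Theorem \ref{sixlines} extends the correspondence of \cite{CD}.
\end{rem}

\begin{rem}
No surface dyadically similar to a six-line double plane $Z$ is an exception in Theorem \ref{high}(b), since for $\rho=16$ its discriminant is a power of two. Thus every dyadic similitude from $Z$ to any K3 surface is geometric. For example, a smooth intersection of three diagonal quadrics in $\mathbb P^5$ maps with degree $16$ to a six-line double plane. It is therefore dominated by that double plane, through a chain of geometric two-isogenies.
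\end{rem}

\end{document}
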